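\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\En{\mathcal{E}}
\def\Per{\mathrm{Per}}
\def\Gal{\mathrm{Gal}}
\def\mass{\mathrm{mass}}
\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\def\Wall{\mathbf{Wall}}
\def\dep{\mathfrak{d}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\title{\bf Distinct Periodic Solutions to Painlev\'e VI and \\
Galois Orbits on Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Periodic solutions to Painlev\'e VI are counted without multiplicity.
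For every parameter and every non-elementary loop, the number of distinct
isolated solutions of period $N$ is $\lambda^N+O(e^{\ve N})$ for all
$\ve>0$, where $\lambda$ is the dynamical degree of the loop.
The proof uses the Riemann-Hilbert correspondence, a quantitative
equidistribution of Galois orbits on a cubic surface, Yomdin's volume
estimate, and a subharmonicity argument along algebraic curves.
\end{abstract}

\section{Introduction} \label{sec:intro}

Solutions to the sixth Painlev\'e equation $\PVI(\kappa)$ are multivalued on
$X=\P^1-\{0,1,\infty\}$. One measure of this multivaluedness is the number
of solutions that close up after $N$ turns along a given loop.
For a Pochhammer loop and generic $\kappa$, Iwasaki and Uehara \cite{IU1}
found this number to be
\begin{equation} \label{eqn:old}
(9+4\sqrt5)^N+(9-4\sqrt5)^N+4 .
\end{equation}
They later treated all non-elementary loops \cite{IU2} and, up to a bounded
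error, all parameters \cite{IU3}.
These counts come from the Lefschetz formula and therefore include
multiplicities. Multiple solutions do occur, even under the genericity
assumption of \cite{IU1} (see Remark \ref{rem:example}).
This leaves two questions.
\begin{itemize}
\item How many \emph{distinct} periodic solutions of period $N$ are there?
\item How much of the Lefschetz number can be carried by multiple solutions?
\end{itemize}

The known answer to the first question is $(1+o(1))\lambda^N$, where
$\lambda$ is the dynamical degree of the loop \cite{IU3}. It goes back to
the work of Bedford, Lyubich and Smillie \cite{BLS} on H\'enon maps, and
Li \cite{Li} has proved it for all birational surface maps with
$\lambda>1$ in characteristic zero. For H\'enon maps, de Th\'elin, Dinh and
Kaufmann \cite{DDK} have recently made the $o(1)$ exponentially small.
These results are obtained by constructing saddle points, and they allow
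exponentially many periodic points to remain unaccounted for.
In this article we show that the error is subexponential, for every
parameter and every non-elementary loop (Theorem \ref{thm:main}).

Our approach is arithmetic. It suffices to treat cubic surfaces defined
over a number field. There the multiplicity of a periodic point can be
read off from any of its Galois conjugates, and we look for a conjugate
with typical behavior.

The main result is stated in Section \ref{sec:result}, and the proof runs
as follows. First we pass to a cubic surface and study its Green functions
at infinity (Section \ref{sec:cubic}). Next we prove that Galois orbits of
periodic points are equidistributed outside a curve of controlled degree
(Section \ref{sec:galois}). This yields a subexponential bound for each
multiplicity (Section \ref{sec:mult}). The exceptional curve cannot be
ignored, because a curve may contain exponentially many periodic points,
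as the fixed curve of a reversing involution does (see \cite{DF,GZ}).
We therefore prove a lower bound for the growth of derivatives along an
arbitrary curve (Section \ref{sec:curve}). It follows that all but
subexponentially many periodic points have a conjugate which is a saddle
(Section \ref{sec:saddle}). Finally we return to $\PVI(\kappa)$
(Section \ref{sec:count}).

Several ideas are borrowed. Section \ref{sec:galois} is an effective form of
the variational method of Yuan \cite{Yuan} and Berman and Boucksom \cite{BB}.
Yap \cite{Yap} proved an estimate of the same shape for polarized
endomorphisms, Looper \cite{Looper} used determinants in that setting, and
Abboud \cite{Abboud} developed arithmetic equidistribution for Markov
surfaces. Multipliers of Galois conjugates were used in dimension one by
Huguin \cite{Huguin}. Section \ref{sec:curve} combines Herman's
subharmonicity method \cite{Herman} with the idea behind the Lusin-Privalov
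uniqueness theorem.

\section{Main Result} \label{sec:result}

The parameters of $\PVI(\kappa)$ range over
\[
\K=\{\,\kappa\in\C^5 : 2\kappa_0+\kappa_1+\kappa_2+\kappa_3+\kappa_4=1\,\}.
\]
As in \cite{IU1}, let $\Wall\subset\K$ be the set of parameters admitting
Riccati solutions. Let $\M(\kappa)$ be the space of initial conditions at a
base point of $X$, a smooth surface parametrizing the solution germs.
Analytic continuation along $\gamma\in\pi_1(X)$ defines an automorphism
$\gamma_*$ of $\M(\kappa)$. The loop $\gamma$ is \emph{non-elementary} if it
is not conjugate to a power of a simple loop around $0$, $1$ or $\infty$.
Its dynamical degree $\lambda=\lambda(\gamma)>1$ is then a quadratic unit
independent of $\kappa$ \cite{IU2}. For a Pochhammer loop,
$\lambda=9+4\sqrt5$.

Let $\Per_N(\gamma;\kappa)$ be the set of isolated fixed points of
$\gamma_*^N$. If $\kappa\notin\Wall$, all fixed points are isolated.
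We write $m_N(Q)$ for the multiplicity of a fixed point $Q$, and call $Q$
\emph{simple} if $m_N(Q)=1$. The symbol $\#$ always means the cardinality of
a set. By \cite[Theorem 1.6]{IU3}, for every $\kappa\in\K$,
\begin{equation} \label{eqn:lef}
\sum_{Q\in\Per_N(\gamma;\kappa)} m_N(Q)=\lambda^N+O(1).
\end{equation}

\begin{theorem} \label{thm:main}
Let $\kappa\in\K$ be arbitrary and let $\gamma$ be non-elementary.
For every $\ve>0$ there is a constant $C$ such that, for all $N\in\N$,
\[
\sum_{Q\in\Per_N(\gamma;\kappa),\ m_N(Q)>1} m_N(Q)\le Ce^{\ve N}
\qquad\text{and}\qquad
\bigl|\,\#\Per_N(\gamma;\kappa)-\lambda^N\bigr|\le Ce^{\ve N}.
\]
\end{theorem}

\begin{remark}
Form the zeta function without multiplicities,
\[
Z(z)=\exp\Bigl(\sum_{N\ge1}\#\Per_N(\gamma;\kappa)\,\frac{z^N}{N}\Bigr).
\]
The series converges for $|z|<1/\lambda$. By the theorem,
$(1-\lambda z)Z(z)$ extends to a holomorphic function without zeros on the
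whole unit disc.
\end{remark}

\begin{remark}
It is natural to ask whether the error is $O(1)$ for each fixed $\kappa$.
For rational maps of $\P^1$ the analogous statement holds because there are
only finitely many parabolic cycles \cite{Hinkkanen}. We do not prove such a
finiteness here, and we do not claim that $C$ is uniform in $\kappa$.
\end{remark}

\section{Cubic Surface and Green Functions} \label{sec:cubic}

For $\theta\in\C^4$ let $S=S(\theta)\subset\C^3$ be the zero set of
\[
F(x)=x_1x_2x_3+x_1^2+x_2^2+x_3^2-\theta_1x_1-\theta_2x_2-\theta_3x_3+\theta_4 .
\]
The involution $\sigma_i$ of $\C^3$ which replaces $x_i$ by
$\theta_i-x_i-x_jx_k$, where $\{i,j,k\}=\{1,2,3\}$, preserves $F$.
We recall the following from \cite{IIS,IU2,CL}. There is a surjection
$\K\to\C^4$, $\kappa\mapsto\theta$, and the Riemann-Hilbert correspondence
$\M(\kappa)\to S(\theta)$ is an analytic minimal resolution of
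singularities. The surface $S(\theta)$ is smooth exactly when
$\kappa\notin\Wall$. The map $\gamma_*$ covers a word $f$ of even length in
the $\sigma_i$, and this word does not depend on $\kappa$.
As $\gamma$ is non-elementary, we may assume after a conjugation that $f$ is
cyclically reduced and contains all three letters.

The map $f$ preserves the form
$\omega=dx_1\wedge dx_2/(\partial F/\partial x_3)$ and the bracket
\[
\{P,P'\}=\det(\nabla P,\nabla P',\nabla F),
\]
which equals $dP\wedge dP'/\omega$ on $S$. Let $\Per_N(f)$ be the set of
fixed points of $f^N$ in the smooth part of $S$. The derivative $Df$ always
acts on tangent planes of $S$, with the Euclidean norm.

\begin{remark} \label{rem:example}
For a Pochhammer loop, $f=(\sigma_1\sigma_2\sigma_3)^2$ by \cite{IU1}.
Take $\theta=(0,0,0,-r^2)$ with $r^2\ne0,4$, so that $S$ is smooth.
The map $\sigma_1\sigma_2\sigma_3$ sends $(r,0,0)$ to $(-r,0,0)$, with
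derivative
$\left(\begin{smallmatrix} r^2-1 & r\\ -r & -1\end{smallmatrix}\right)$
in the coordinates $(x_2,x_3)$. Hence $f$ fixes $(r,0,0)$, and there $Df$
has trace $2+r^4$. If $r^4=-4\sin^2(\pi/m)$ with $m\ge2$, the multipliers
are $e^{\pm2\pi\sqrt{-1}/m}$. For these parameters, which lie outside
$\Wall$, the number of distinct solutions is smaller than (\ref{eqn:old})
whenever $m$ divides $N$.
\end{remark}

From now on $C$ denotes a positive constant depending only on $f$ and
$\theta$, whose value may change from line to line. We normalize $dd^c$ by
$dd^c\log|z|=\delta_0$, abbreviate plurisubharmonic to psh, and put
$h(x)=\frac12\log(1+\|x\|^2)$.

\begin{lemma} \label{lem:bounded}
The periodic points of $f$ on $S$ form a bounded set, so that each
$\Per_N(f)$ is finite. If $\theta$ is algebraic, there is an integer
$q\ge1$ such that, for every periodic point $p$, the coordinates of $qp$ are
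algebraic integers all of whose conjugates are bounded by $C$.
\end{lemma}

\begin{proof}
Fix any absolute value on the field of coordinates and put
$B=\max(1,|\theta_1|,\dots,|\theta_4|)$. Write $y\lesssim y'$ for
$y\le cB^{c'}y'$, where $c,c'$ depend only on the length of $f$, and $c=1$
in the non-archimedean case. It suffices to show that the coordinates of a
periodic point are $\lesssim1$.

Applying the letters of $f$ one at a time gives a periodic sequence of
points of $S$. Let $H$ be the largest absolute value of a coordinate in this
sequence, and assume $H\ge1$. At a point with $|x_i|=H$, one of the two
adjacent letters is $\sigma_j$ with $j\neq i$. Thus $|x_ix_k|\lesssim H$ and
$|x_k|\lesssim1$. Follow the sequence until the letter $\sigma_k$ is about
to be applied. Meanwhile $x_k$ is constant and each step is an affine
involution of $(x_i,x_j)$ with coefficients $\lesssim1$. So at the last
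point $H\lesssim\max(1,|x_i|,|x_j|)$. At that point we also have
$|x_ix_j|\lesssim H$, and so $\min(|x_i|,|x_j|)\lesssim1$. Two coordinates
are now $\lesssim1$, and $F=0$ bounds the third. Hence $H\lesssim1$.
\end{proof}

We recall the geometry at infinity; see \cite{IU1,CL} and
\cite[\S\S2.5, 3.1]{Cantat}. The closure of $S$ in $\P^3$ is smooth along
its boundary, a triangle $L=L_1\cup L_2\cup L_3$, where $x_i$ is finite at a
generic point of $L_i$. By a \emph{model} we mean a surface obtained by
blowing up nodes of the boundary finitely many times. On each model,
$\omega$ has simple poles along the boundary and no zeros near it.

Label $L_1,L_2,L_3$ by the vectors $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$,
taken up to sign. The node between components $E_v$ and $E_w$ corresponds to
an arc of $\P^1(\mathbb R)$ from $v$ to $w$, and its exceptional curve is
labeled by the vector $v\pm w$ lying in that arc. Then $x_i$ has a pole of
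order $|\det(v,e_i)|$ along $E_v$. Put $|v|=\max_i|\det(v,e_i)|$. If $s,t$
are local equations of $E_v,E_w$ at their node, then
\[
h=-|v|\log|s|-|w|\log|t|+O(1).
\]
At a smooth point of the boundary one omits the second term, here and in
(\ref{eqn:local}) below.

The involution $\sigma_i$ lifts to the blow-up of $L_j\cap L_k$, where it
exchanges $L_i$ with the exceptional curve. Consequently $f$ is an
isomorphism between suitable models, and it acts on labels by a hyperbolic
matrix $A\in SL_2(\Z)$ of spectral radius $\lambda$. The attracting and
repelling directions of $A$ lie in the arcs of two different vertices $p_+$
and $p_-$ of $L$. The map $f^{\pm1}$ is holomorphic along $L-\{p_\mp\}$ and
contracts this set to $p_\pm$. Near $p_\pm$ it is monomial up to units, with
positive exponents. Choose real linear forms $\alpha^\pm$ such that
\[
|A^{\pm M}v|=\lambda^M|\alpha^\pm(v)|+O(\lambda^{-M}|v|)\qquad(M\ge0).
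\]

\begin{lemma} \label{lem:green}
There are continuous psh functions $G^\pm\ge0$ on $S$, pluriharmonic where
they are positive, such that $G^\pm\circ f=\lambda^{\pm1}G^\pm$ and the
following hold.
\begin{enumerate}
\item $G^\pm\le C(h+1)$. Near $L$, outside any given neighborhood of
$p_\mp$, the function $G^\pm$ is comparable to $h$.
\item On each compact set,
$\lambda^{-M}h\circ f^{\pm M}=G^\pm+O(\lambda^{-M})$ and
$\|\partial G^\pm\|=O(1+(G^\pm)^{-c})$, where $c$ depends on the set.
\item Let $Y\subset S$ be an irreducible curve of degree $\Delta$. On each
branch $o$ of $Y$ at infinity, with local parameter $t$, the function
$G^\pm+d_o^\pm\log|t|$ is harmonic for some $d_o^\pm\ge1/(C\Delta)$.
The sums $d^\pm=\sum_o d_o^\pm$ satisfy $d^\pm\le C\Delta$ and
$\deg f^{\pm M}(Y)=\lambda^Md^\pm+O(\lambda^{-M}\Delta)$.
\item On $\{G^+G^->0\}$ the function
$J=\partial G^+\wedge\partial G^-/\omega$ is holomorphic and
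$f$-invariant. It satisfies $|J|\le C(1+(G^+G^-)^{-C})$, and $|J|\ge1/C$
wherever $G^+G^-\ge C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_\pm$ be small neighborhoods of $p_\pm$ with
$f^{\pm1}(V_\pm)\subset V_\pm$. On $V_+$ put
$u=-|\alpha^+(v)|\log|s|-|\alpha^+(w)|\log|t|$.
The monomial form of $f$ shows that $u\circ f-\lambda u$ is bounded and
pluriharmonic. Hence $G^+=\lim\lambda^{-M}u\circ f^M$ exists, and
$h\circ f^M=\lambda^MG^++O(1+\lambda^{-M}h)$ on $V_+$.
Extend $G^+$ to the basin of $p_+$ by the functional equation and by zero
elsewhere. Define $G^-$ in the same way.

A forward orbit starting in a compact set stays in a compact set up to and
including its entry into $V_+$. The entry time $j$ satisfies
$\lambda^jG^+=O(1)$. This gives (2), and thereby continuity and
plurisubharmonicity.

On any model let $c_+$ and $c_-$ be the nodes whose arcs contain the
attracting and the repelling direction. A high iterate of $f^{\pm1}$ maps
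the boundary minus $c_\mp$ holomorphically to $p_\pm$. So near every
boundary point other than $c_\mp$,
\begin{equation} \label{eqn:local}
G^\pm=-|\alpha^\pm(v)|\log|s|-|\alpha^\pm(w)|\log|t|
+(\text{pluriharmonic}).
\end{equation}
This proves (1) outside $V_\mp$. In $V_-$ we have $h\asymp G^-$, which
decreases under $f$ until the orbit leaves $V_-$. So $G^+\le C(h+1)$ there
too, and likewise for $G^-$.

On a suitable model, a branch $o$ meets the boundary at a smooth point of
some $E_v$, with contact order $m$. Put $v_o=mv$. Then
$d_o^\pm=|\alpha^\pm(v_o)|$ and $\deg f^j(Y)=\sum_o|A^jv_o|$.
The product $\alpha^+\alpha^-$ is a multiple of an integral quadratic form
without nontrivial integer zeros. Hence $d_o^+d_o^-\ge1/C$, and (3) follows.

For (4) we may assume by invariance that
$\lambda^{-1}\le G^+/G^-\le\lambda$. By (1) we have
$G^\mp\le C\lambda^{-2j}G^\pm$ on $f^{\pm j}(V_\pm)$. So, on a sufficiently
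fine model, the region under consideration accumulates only on boundary
components passing through neither $c_+$ nor $c_-$. By (\ref{eqn:local}),
$J$ is holomorphic near each such component, and hence constant on it.
At a node of the component neither $\alpha^+$ nor $\alpha^-$ changes sign
along the arc. The value of $J$ there is thus a nonzero multiple of
$\det(\alpha^+,\alpha^-)\det(v,w)\ne0$. So $|J|$ is bounded above and below
near infinity in our region. On its bounded part the upper bound follows
from (2).
\end{proof}

The set $\Omega=\{G^+=G^-=0\}$ is compact and contains all periodic points.
Let $\mu$ be the probability measure proportional to
$dd^cG^+\wedge dd^cG^-$, which is supported in $\Omega$. It is invariant,
mixing and hyperbolic, and it has no mass at the singular points
(\cite[Theorems 1.5 and 2.2]{IU3}, \cite[\S3]{Cantat}). Thus there is
$\chi>0$ with
\begin{equation} \label{eqn:lyap}
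k^{-1}\log\|Df^k\|\longrightarrow\chi\qquad\mu\text{-almost everywhere}.
\end{equation}
On an irreducible curve $Y$ we use the probability measures
$\nu^\pm=dd^c(G^\pm|_Y)/d^\pm$.

\begin{lemma} \label{lem:return}
If $\Gamma\subset S$ is a curve of degree at most $\Delta$, where
$\Delta\ge2$, and if $j\ge C\log\Delta$, then $\Gamma\cap f^{-j}(\Gamma)$
has at most $C\lambda^j\Delta^2$ points.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}(3), every component of $f^j(\Gamma)$ has degree
greater than $\Delta$, and $\deg f^j(\Gamma)\le C\lambda^j\Delta$.
Apply B\'ezout's theorem.
\end{proof}

\begin{lemma} \label{lem:flat}
Put $\pi(x)=(x_1-x_3,x_2-x_3)$ and $g_N=\pi\circ f^N-\pi:S\to\C^2$.
There is $R>0$ such that, for all large $N$, the inequality
$\|g_N(z)\|\le1$ implies $\|f^jz\|\le R$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
The center of the projection $\pi$ is not on $L$. Hence $\|g_N(z)\|\le1$
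gives $h(f^Nz)=h(z)+O(1)$. If $h(z)$ is large, then $G^+(z)$ and
$G^-(f^Nz)$ are at most $C\lambda^{-N}h(z)$. For large $N$ this puts $z$
near $p_-$ and $f^Nz$ near $p_+$. That is impossible, since $\pi$ sends
$p_+$ and $p_-$ to different directions. So $z$ and $f^Nz$ are bounded.
Now use $G^+(f^jz)\le G^+(f^Nz)$ and $G^-(f^jz)\le G^-(z)$.
\end{proof}

\section{Galois Orbits of Periodic Points} \label{sec:galois}

In Sections \ref{sec:galois}--\ref{sec:saddle} we assume that $\theta$ is
algebraic and put $K=\Q(\theta)\subset\C$. For a periodic point $p$ we write
$\la\varphi\ra_p$ for the average of a function $\varphi$ over the
conjugates of $p$. The ground field is $K$ unless another one is specified.

Enlarge the constant $R$ of Lemma \ref{lem:flat} so that the ball of radius
$R$ contains $\{G^+\le1,\ G^-\le1\}$. A \emph{test function} is a smooth
real function on $\C^3$ supported in the ball of radius $2R$, and
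$\|\varphi\|$ is its $C^2$ norm. Fix a test function $0\le\Xi_0\le1$ equal
to $1$ on the ball of radius $R$, and put
\[
\Xi_M=\prod_{|j|\le M}\Xi_0\circ f^j,\qquad
\Omega_M=\{\,z\in S:\|f^jz\|\le R\ \text{ for }|j|\le M\,\}.
\]
For $M\ge1$ we have $\|\Xi_M\|\le e^{CM}$. Moreover $\Xi_M=1$ on
$\Omega_M$, and $G^\pm\le C\lambda^{-M}$ on
$S\cap\operatorname{supp}\Xi_M$.

A \emph{Jensen measure} for $p$ is a compactly supported probability measure
$\nu$ such that $\log|P(p)|\le\int\log|P|\,d\nu$ for all polynomials $P$.
Such a measure satisfies $\int P\,d\nu=P(p)$.

\begin{lemma} \label{lem:submean}
Let $Z$ be an irreducible projective variety of dimension $e$, with
Fubini-Study form $\omega_0$, and let $T\in\N$. Let $V\ge0$ be a bounded
continuous function on a Zariski open set of smooth points of $Z$, with
$dd^c\log V\ge-2T\omega_0$. Then $V\le\binom{T+e}{e}\int_ZV\omega_0^e$.
\end{lemma}

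\begin{proof}
After a unitary change of coordinates, the point in question is the origin
of an affine chart with coordinates $y$. The function $U=V(1+|y|^2)^T$ is
psh and locally bounded, so it extends to the normalization.
Let $m_r$ be the Monge-Amp\`ere measure of $\log|y|$ on $Z\cap\{|y|=r\}$.
The Lelong-Jensen formula \cite{Demailly} gives $m_r(U)\ge U(0)$.
Put $\rho=r^2/(1+r^2)$. Expanding
$\omega_0^e=(dd^c\frac12\log(1+|y|^2))^e$ and dropping the term in
$(dd^c\log|y|)^e$, we get $\omega_0^e\ge\int m_r\,d(\rho^e)$. Hence
\[
\int_ZV\omega_0^e\ge V(0)\int_0^1(1-\rho)^T\,d(\rho^e)
=V(0)\Big/\binom{T+e}{e}. \qedhere
\]
\end{proof}

Let $Y$ be either $S$ or an irreducible curve in $S$, defined over a finite
extension $K'$ of $K$, and let $e=\dim Y$. Fix $M\in\N$. If $Y=S$, let
$W=(1,f^M)\otimes(1,f^{-M})$. If $Y$ is a curve, let $W=(1,f^M)$ or
$(1,f^{-M})$. In either case $W$ embeds $Y$ in a projective space. Put
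\[
\Phi=\log\|W\|,\quad D_m=\int_Y\bigl(dd^c(\Phi+mh)\bigr)^e,\quad D=D_0,
\quad \mu_W=(dd^c\Phi)^e/D .
\]
For a periodic point $p\in Y$, let $\varphi^*(p)$ be the supremum of
$\nu(\varphi)$ over the Jensen measures $\nu$ for $p$ supported in
$Y\cap\Omega_M$. Clearly $\varphi^*(p)\ge\varphi(p)$.

\begin{lemma} \label{lem:det}
Let $\varphi$ be a test function and $t\ge1$. Let $m,T\in\N$ be such that
$mh+t\varphi$ is psh on $\C^3$ and $D_m\le2D\le T$. Then the periodic points
$p\in Y$ whose averages over $K'$ satisfy
\begin{equation} \label{eqn:atyp}
\la\varphi^*\ra_p>\mu_W(\varphi)+\frac{C[K':\Q]}{t}
+C\sup|\varphi|\Bigl(\frac{D_m}{D}-1+\frac DT\Bigr)
\end{equation}
lie in the zero set of a form of degree $T$ in $W$, with coefficients in
$K'$, which does not vanish identically on $Y$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_n$ be monomials forming a basis of the space of forms of
degree $T$ in $W$, restricted to $Y$. Put $\beta=\binom{T+e}{e}$. We claim
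\begin{equation} \label{eqn:dim}
D\binom{T-D+e}{e}\le n\le D\beta .
\end{equation}
For the lower bound, take generic linear functions $y_0,\dots,y_e$ of $W$.
Then $y_0$ has degree $D$ over $\C(y_1,\dots,y_e)$, so the monomials in the
$y_i$ of degree less than $D$ in $y_0$ are independent. For the upper bound,
Lemma \ref{lem:submean} shows that the Bergman function of the
Fubini-Study inner product is at most $\beta$, and its integral is $n$.

Let $\mathsf m=(dd^c(\Phi+mh))^e$. For $0\le s\le t$ consider the squared
norm $\int_Y|P|^2e^{-2T(\Phi-s\varphi)}d\mathsf m$.
Let $\mathsf G(s)$ be the logarithm of the Gram determinant of the $P_i$.
Let $b_s$ be the Bergman function, that is, the sum of
$|P|^2e^{-2T(\Phi-s\varphi)}$ over an orthonormal basis.
Embed $Y$ by $W\otimes(1,x)^{\otimes m}$. Since $mh+s\varphi$ is psh, Lemma
\ref{lem:submean} applies to $|P|^2e^{-2T(\Phi-s\varphi)}$ and gives
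$b_s\le\beta$.

The probability measures $b_s\mathsf m/n$ and $\mu_W$ are therefore both
dominated by $\beta\mathsf m/n$. By (\ref{eqn:dim}) the latter has mass
$1+\delta$ with $\delta\le D_m/D-1+CD/T$. Hence
\[
\mathsf G'(s)=2T\int\varphi\,b_s\,d\mathsf m\le2Tn\,I,
\qquad\text{where}\quad I=\mu_W(\varphi)+2\delta\sup|\varphi| .
\]
Also $\mathsf G(0)\le n\log D_m$, because $|P_i|\le e^{T\Phi}$.
Hadamard's inequality for an orthonormal basis gives
\[
|\det(P_i(z_j))|^2\le e^{\mathsf G(t)}\beta^n
\prod_je^{2T(\Phi-t\varphi)(z_j)} .
\]
Since $\Phi\le C$ on $\Omega_M$, for $z_1,\dots,z_n\in Y\cap\Omega_M$ we get
\begin{equation} \label{eqn:had}
\frac1{nT}\log|\det(P_i(z_j))|\le C+tI-\frac tn\sum_j\varphi(z_j).
\end{equation}
The determinant is a polynomial in each $z_j$. Integrating against a
product of Jensen measures, we see that (\ref{eqn:had}) holds with
$\varphi^*$ in place of $\varphi$ when the $z_j$ are periodic.

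The set defined by (\ref{eqn:atyp}) is Galois invariant. If the lemma fails,
this set contains points $p_1,\dots,p_n$ with $\xi=\det(P_i(p_j))\ne0$.
By Lemma \ref{lem:bounded}, $q^{2nT}\xi$ is an algebraic integer whose
conjugates are bounded by $e^{CnT}$. Its norm is at least $1$ in absolute
value. So the average of $\log|\xi|$ over the conjugates over $K'$ is at
least $-C[K':\Q]nT$. Averaging (\ref{eqn:had}) over these conjugates gives
$\frac1n\sum_j\la\varphi^*\ra_{p_j}\le I+C[K':\Q]/t$, which contradicts
(\ref{eqn:atyp}).
\end{proof}

\begin{proposition} \label{prop:equi}
Let $t\ge2$ and let $\varphi$ be a test function with $\|\varphi\|\le t$.
\begin{enumerate}
\item There are $M\in\N$ and a curve $\Gamma\subset S$ over $K$, of degree
at most $t^C$, such that every periodic point $p\notin\Gamma$ satisfies
\[
|\la\varphi\ra_p-\mu(\varphi)|\le1/t,\qquad
\la\varphi^*\ra_p\le\mu(\varphi)+1/t .
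\]
\item Let $Y\subset S$ be an irreducible curve over $K'$, with
$\deg Y\le t$ and $[K':K]\le t$. Then all but $t^C$ periodic points
$p\in Y$ satisfy $|\la\varphi\ra_p-\nu^\pm(\varphi)|\le1/t$ for both signs,
the average being taken over $K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $t$ by a fixed power, we may assume that it is large. We apply
Lemma \ref{lem:det} to $\pm\varphi$, with $t^5$ in place of $t$, with
$m\asymp t^6$ and $T\asymp Dt^5$, and with $\lambda^M$ comparable to a large
fixed power of $t$.

In case (2), $D=\deg f^{\pm M}(Y)$ and $D_m=D+m\deg Y$. By Lemma
\ref{lem:green}(2),(3), both $D_m/D-1$ and
$\mu_W(\varphi)-\nu^\pm(\varphi)$ are $O(t^C\lambda^{-M})$.
A form of degree $T$ has at most $TD$ zeros on $Y$, and (2) follows.

In case (1), $\Phi=h\circ f^M+h\circ f^{-M}$. The functions
$x_i\circ f^{\pm M}$ have poles of order $O(\lambda^M)$ along $L$, so
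\[
\int_Sdd^c\Phi\wedge dd^ch\le C\lambda^M,\qquad D\le C\lambda^{2M}.
\]
The mass of $(dd^c(h\circ f^{\pm M}))^2$ is $3$, and therefore
$(dd^cG^\pm)^2=0$. By Lemma \ref{lem:green}(2) and integration by parts,
\[
\lambda^{-2M}\int_S\varphi\,(dd^c\Phi)^2
=2\int_S\varphi\,dd^cG^+\wedge dd^cG^-+O(\lambda^{-M}\|\varphi\|).
\]
Taking $\varphi=\Xi_0$ shows that $D\ge\lambda^{2M}/C$. It follows that
$D_m/D-1=O(t^C\lambda^{-M})$ and
$\mu_W(\varphi)=c_M\mu(\varphi)+O(\lambda^{-M}\|\varphi\|)$, where
$c_M\le C$ does not depend on $\varphi$. Let $\Gamma$ be the union of the
curves which Lemma \ref{lem:det} gives for $\pm\varphi$ and $\pm\Xi_0$.
Its degree is at most $CT\lambda^M$. If there is a periodic point
$p\notin\Gamma$, then $\la\Xi_0\ra_p=1$ forces $c_M=1+O(t^{-4})$, and (1)
follows.
\end{proof}

\section{Multiplicities of Periodic Points} \label{sec:mult}

The first lemma is a holomorphic version of a theorem of Shub and Sullivan
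\cite{SS}. It holds for any germ of a holomorphic self-map of a manifold.

\begin{lemma} \label{lem:SS}
Let $g$ be a holomorphic germ fixing a point. The multiplicity of this point
for $g^n$ is bounded over all $n$ for which it is an isolated fixed point.
\end{lemma}

\begin{proof}
Let $l$ be a common multiple of the orders of the roots of unity among the
multipliers, and put $n_0=\gcd(n,l)$. In local coordinates
$g^n-\mathrm{id}=B\cdot(g^{n_0}-\mathrm{id})$, where $B$ is a holomorphic
matrix whose value at the fixed point is $\sum_{0\le i<n/n_0}Dg^{in_0}$.
This value is invertible by the choice of $n_0$. So $g^n$ and $g^{n_0}$
have the same fixed point ideal.
\end{proof}

We shall use Yomdin's theorem \cite{Yomdin} in the following form.
Let $H$ be a $C^\infty$ self-map of a compact Riemannian manifold, let
$\iota$ be a $C^\infty$ map from a cube to this manifold, and let $\ve>0$.
Then there is $\rho>0$ such that the volume of $H^N\circ\iota$, restricted
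to the set
\[
\{\,y:\operatorname{dist}(H^j\iota(y),H^jz)\le\rho\ \text{ for }
0\le j\le N\,\},
\]
is $O(e^{\ve N})$ uniformly in $z$.

\begin{theorem} \label{thm:mult}
If $\theta$ is algebraic, then
$\max_{p\in\Per_N(f)}m_N(p)=O(e^{\ve N})$ for every $\ve>0$.
\end{theorem}

\begin{proof}
Let $\delta>0$ be small; it will be chosen at the end. We may assume that
$N$ is large. Apply Proposition \ref{prop:equi}(1) to
$\varphi=\Xi_0\|x\|^2$, with a fixed large $t$. This gives $M$ and $\Gamma$.
By the mean value property,
\[
\psi(p):=\varphi^*(p)-\varphi(p)=\sup_\nu\int\|z-p\|^2\,d\nu(z)\le4R^2,
\]
where $\nu$ runs over the Jensen measures for $p$ in $\Omega_M$.
For $p\notin\Gamma$ we have $\la\psi\ra_p\le2/t\le\delta/2$.

Choose $j_0$ such that $\Gamma\cap f^{-j}(\Gamma)$ is finite for $j\ge j_0$
(Lemma \ref{lem:return}), and let $j_1$ be much larger than $j_0R^2/\delta$.
Only finitely many periodic orbits visit $\Gamma$ at two times whose
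difference lies in $[j_0,j_1]$. For their points, $m_N$ is bounded by Lemma
\ref{lem:SS}. Any other periodic orbit visits $\Gamma$ at most $j_0$ times
in $j_1$ consecutive steps. For such $p\in\Per_N(f)$ we get
$\sum_{j<N}\la\psi\ra_{f^jp}\le\delta N$. Replacing $p$ by a conjugate,
which does not change $m_N(p)$, we may assume
\begin{equation} \label{eqn:rigid}
\sum_{0\le j<N}\psi(f^jp)\le\delta N .
\end{equation}

By Lemma \ref{lem:flat}, the map $g=g_N$ is proper over the unit ball, and
hence finite there. Its components lie in the fixed point ideal of $f^N$,
so its local degree $m$ at $p$ is at least $m_N(p)$.
Take a generic $c$ in the unit ball of $\C^2$. Let $Y_c$ be the
normalization of $g^{-1}\{\zeta c:|\zeta|\le1\}$. Then $\zeta$ makes $Y_c$ a
finite branched cover of the closed disc. Each zero $y$ of $\zeta$ has an
order $e_y$ and a harmonic measure $\varpi_y$ on $\partial Y_c$.
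The function $-\log|\zeta|$ is the sum of the Green functions with poles at
these zeros, weighted by the $e_y$. So $\sum_ye_y\varpi_y$ is the pull-back
of the uniform probability measure on the circle.

The orders of the zeros lying over $p$ add up to $m$. Let $\nu_c$ be the
image in $S$ of $m^{-1}\sum_{y\mapsto p}e_y\varpi_y$. For $M\le j\le N-M$,
the measure $f^j_*\nu_c$ is a Jensen measure for $f^jp$, supported in
$\Omega_M$ by Lemma \ref{lem:flat}. So (\ref{eqn:rigid}) and Markov's
inequality give $\nu_c(U)\ge1/2$ for large $N$, where
\[
U=\Bigl\{z\in S:\ \max_{0\le j\le N}\|f^jz\|\le R,\quad
\sum_{j=0}^N\|f^jz-f^jp\|^2\le4\delta N\Bigr\}.
\]
Therefore the mean of $\#(U\cap g^{-1}(\zeta c))$ over $|\zeta|=1$ is at
least $m/2$. Averaging over $c$ and using the area formula, we obtain
\[
m\le C\operatorname{vol}\{(f^Nz,z):z\in U\}.
\]

Cover the part of $S$ in the ball of radius $R$ by finitely many smooth
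images of cubes, using a resolution of $S$. Embed these diagonally in
$\C^3\times\C^3$. Apply Yomdin's theorem to $f\times\mathrm{id}$, modified
outside a large ball so that it acts on a compact manifold. This gives
$\rho$, which does not depend on $\delta$.
A point of $U$ satisfies $\|f^jz-f^jp\|>\rho/2$ for at most
$16\delta N/\rho^2$ values of $j$. Specify these values, and for each of
them a ball of radius $\rho/2$ containing $f^jz$, taken from a fixed finite
cover. If $\delta$ is small, this covers $U$ by $O(e^{\ve N})$ sets, each of
which contributes volume $O(e^{\ve N})$. Hence $m=O(e^{2\ve N})$.
\end{proof}

\section{Growth of Derivatives along a Curve} \label{sec:curve}

Let $B_k$ be the $3\times3$ polynomial matrix with entries
$\{x_i\circ f^k,\,x_j\circ f^{-k}\}$. Using the Hilbert-Schmidt norm, put
$u_k=\frac12\log(1+\|B_k\|^2)$. This function is smooth and psh on $\C^3$.
Since $f$ preserves the bracket, at smooth points of $S$ we have
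\begin{equation} \label{eqn:B}
\|B_k(z)\|\asymp\|\nabla F(f^{-k}z)\|\cdot\|Df^{2k}(f^{-k}z)\|
\end{equation}
with absolute constants. The entries of $B_k$ have poles of order
$O(\lambda^k)$ along $L$. Hence on a curve $Y$ the measure $dd^cu_k$ has
mass at most $C\lambda^k\deg Y$.

The next proposition says that $u_b$ is at least about $2b\log\lambda$ on
average, even after localization at a much coarser scale $a$.

\begin{proposition} \label{prop:curve}
Let $a,b$ be integers with $C\le a\le b\le a^2$. Let $\Gamma\subset S$ be a
curve over $K$ of degree at most $e^a$, and let $0\le\eta\le1$ be a test
function with $\|\eta\|\le e^a$. Then all but $e^{Cb}$ periodic points
$p\in\Gamma$ satisfy
\[
\bigl\la\,\eta\cdot(u_b-2b\log\lambda)\,\bigr\ra_p\ge-Ca .
\]
\end{proposition}

\begin{proof}
Each irreducible component of $\Gamma$ is defined over a field of degree at
most $e^a$ over $K$. An average over $K$ is a mean of averages over such
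fields, taken on conjugate components. So it suffices to treat one
component $Y$ and averages over its field of definition; this costs a factor
$e^{2a}$ in the number of exceptions. We work on the compact normalization
of $Y$ and write $\En(\psi)=\int d\psi\wedge d^c\psi$.

\medskip\noindent
\emph{Step 1: the arithmetic input.}
By Lemma \ref{lem:green}(3), $e^{-Ca}\le d^\pm\le e^{Ca}$, and there is
$\Lambda=e^{Ca}$ with $\Lambda d_o^->d_o^+$ for every branch $o$. Put
\[
s_0=\Lambda,\qquad s_1=e^{-C_1a},\qquad s_2=\lambda^{-b}s_1,\qquad
\delta=e^{-C_2b},
\]
where $C_1$ is a large constant and $C_2$ is large compared with $C_1$.
Choose $C_3$ with $u_b\le C_3b$ on the support of $\Xi_b$, and put
$U=\min(u_b,C_3b)-2b\log\lambda$. Then
\begin{equation} \label{eqn:U}
|U|\le Cb,\qquad \mass(dd^cU)+\En(U)\le e^{Ca}\lambda^b .
\end{equation}
Here we used that the energy of $\min(u_b,C_3b)$ is
$\int\max(C_3b-u_b,0)\,dd^cu_b$.

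Take $M\ge b$ with $M=O(b)$ and $G^\pm\le\delta$ on
$S\cap\operatorname{supp}\Xi_M$. Apply Proposition \ref{prop:equi}(2), with
$t=e^{Cb}\ge1/\delta$, to $\Xi_M$ and to $\Xi_M\eta\,(u_b-2b\log\lambda)$.
Let $p$ be a non-exceptional point; if there is none, we are done.
Since $\la\Xi_M\ra_p=1$, we get
\begin{equation} \label{eqn:input}
\nu^\pm\{\max(G^+,G^-)>\delta\}\le\delta,\qquad
\la\eta\,(u_b-2b\log\lambda)\ra_p=\nu^+(\eta U)+O(1).
\end{equation}
It remains to prove that $\nu^+(\eta U)\ge-Ca$.

\medskip\noindent
\emph{Step 2: Brownian motion.}
For $s\ge0$ put $\nu_s=dd^c\max(G^+,s)/d^+$ on $Y$, so that $\nu_0=\nu^+$.
On the compact curve,
\begin{equation} \label{eqn:bal}
dd^c\min(G^+,s)=d^+(\nu^+-\nu_s).
\end{equation}
Thus, for a continuous $\Psi$ whose Laplacian is a measure,
\begin{equation} \label{eqn:level}
|\nu_s(\Psi)-\nu_{s'}(\Psi)|\le(s/d^+)\,\mass(dd^c\Psi)
\qquad(0\le s'<s).
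\end{equation}
For $s>0$ the measure $\nu_s$ is the harmonic measure of $\{G^+>s\}$ seen
from the points at infinity, taken with weights $d_o^+/d^+$.
Start a Brownian motion at a point $Z_0$ with law $\nu_{s_0}$, and let $Z_i$
be its first point on $\{G^+=s_i\}$. Then $Z_i$ has law $\nu_{s_i}$.

The Green function of $\{G^+>s_2\}$, averaged over $\nu_{s_1}$ in one
variable, equals $(\min(G^+,s_1)-s_2)/d^+$. Hence
\[
\E\bigl|\E[\eta(Z_2)\,|\,Z_1]-\eta(Z_1)\bigr|\le(s_1/d^+)\,\mass(dd^c\eta).
\]
Together with (\ref{eqn:level}) for $\eta^2$, this gives
$\E(\eta(Z_2)-\eta(Z_1))^2\le e^{Ca}s_1$. Also (\ref{eqn:U}) gives
$\mass(dd^c(\eta U))\le e^{Ca}\lambda^b$. The constants in these two
estimates do not depend on $C_1$. So, for large $C_1$,
\begin{equation} \label{eqn:transfer}
\E[\eta(Z_1)U(Z_2)]=\nu_{s_2}(\eta U)+O(1)=\nu^+(\eta U)+O(1).
\end{equation}
By (\ref{eqn:input}) and (\ref{eqn:level}), applied to $\min(G^-,1)$, we
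also have
\begin{equation} \label{eqn:Gminus}
\Pr\{G^-(Z_2)>\lambda^{-b}\}\le\lambda^b(2\delta+2s_2d^-/d^+)\le e^{-a}.
\end{equation}

\medskip\noindent
\emph{Step 3: $G^-$ is not too small along the path.}
Put $s=s_2/2$ and
\[
v=\max(G^+-\Lambda G^-,0),\qquad\psi=\min(v/s,1),\qquad\Sigma=\{\psi=1\}.
\]
By the choice of $\Lambda$, the function $v$ vanishes near infinity.
Moreover $dd^cv\ge-\Lambda\,dd^cG^-$ and $\psi\le\min(G^+/s,1)$.
So (\ref{eqn:input}) gives
\[
\En(\psi)=-\frac1s\int\psi\,dd^cv\le\frac{\Lambda d^-}{s}\,\nu^-(\psi)
\le\frac{\Lambda d^-}{s}\Bigl(\delta+\frac\delta s\Bigr).
\]
Let $\psi_0(z)$ be the probability that a path from $z$ reaches $\Sigma$
before $\{G^+=0\}$. It vanishes $\nu^+$-almost everywhere, and
$\En(\psi_0)\le\En(\psi)$ by the Dirichlet principle. The energy of
$\min(G^+,s_0)$ is $d^+s_0$. So (\ref{eqn:bal}) and the Cauchy-Schwarz
inequality yield, for large $C_2$,
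\begin{equation} \label{eqn:hit}
\nu_{s_0}(\psi_0)\le\bigl(s_0\En(\psi)/d^+\bigr)^{1/2}\le e^{-a}.
\end{equation}

\medskip\noindent
\emph{Step 4: a submartingale.}
On the closure of $\{G^+>s_2\}-\Sigma$ we have $G^-\ge G^+/(2\Lambda)$.
By Lemma \ref{lem:green}(4), the function $w=\log|J|$ is subharmonic there,
including at the points at infinity, and on this set
\[
w\le Cb,\qquad w\le Ca\ \text{ if }G^+\ge s_1,\qquad
w\ge-C\ \text{ if }G^+=s_0 .
\]
Let $Z_i'$ be the first point of the path on $\Sigma\cup\{G^+=s_i\}$, and
let $\E'$ denote the integral over the event $Z_0\notin\Sigma$.
Along the stopped path, $w$ is a submartingale bounded above.
Thus $\E'w(Z_1')\ge-C$. As $w(Z_1')\le Ca$, it follows that
$\E'|w(Z_1')|\le Ca$. Conditioning on $Z_1'$ now gives
\begin{equation} \label{eqn:sub}
\E'[\eta(Z_1')\,w(Z_2')]\ge\E'[\eta(Z_1')\,w(Z_1')]\ge-Ca .
\end{equation}

By (\ref{eqn:Gminus}) and (\ref{eqn:hit}), outside an event of probability
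$2e^{-a}$ we have $Z_i'=Z_i$ and
$s_2/(2\Lambda)\le G^-(Z_2)\le\lambda^{-b}$. In that case $Z_2\in\Omega_b$,
the points $f^{\pm b}Z_2$ lie in $\{G^+\le1,\ G^-\le1\}$, and
$G^\pm(f^{\pm b}Z_2)\ge e^{-Ca}$. The functional equations of $G^\pm$ give
\[
|J(z)|\le C\lambda^{-2b}\,\|\partial G^+(f^bz)\|\,
\|\partial G^-(f^{-b}z)\|\,\|B_b(z)\| .
\]
So Lemma \ref{lem:green}(2) shows that $w(Z_2)\le U(Z_2)+Ca$.
The omitted event changes the estimate by at most $Cbe^{-a}$.
Hence (\ref{eqn:sub}) implies $\E[\eta(Z_1)U(Z_2)]\ge-Ca$, and
(\ref{eqn:transfer}) completes the proof.
\end{proof}

\section{Saddle Points among the Conjugates} \label{sec:saddle}

We need a simple form of the avalanche principle of Goldstein and Schlag
\cite{GS}.

\begin{lemma} \label{lem:aval}
Fix $m$. Let $A_1,\dots,A_m$ be composable isomorphisms between Hermitian
planes, depending on $k$, such that
\[
\log|\det A_i|=o(k),\quad\log\|A_i\|=\chi k+o(k),\quad
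\log\|A_{i+1}A_i\|=2\chi k+o(k).
\]
Then the planes have bases of unit vectors, with angles at least
$e^{-o(k)}$, in which each $A_i$ is diagonal with entries of moduli
$e^{\chi k+o(k)}$ and $e^{-\chi k+o(k)}$, in this order.
\end{lemma}

\begin{proof}
Let $v_i$ be a unit vector most expanded by $A_i$, and let $w_i$ be its
normalized image. The hypothesis on $A_{i+1}A_i$ shows that the inner
product of $w_i$ and $v_{i+1}$ has modulus at least $e^{-o(k)}$.
By induction, the direction of $A_i\cdots A_1v_1$ is within
$e^{-2\chi k+o(k)}$ of $w_i$, and $A_{i+1}$ expands it by
$e^{\chi k+o(k)}$. These directions give the first basis vectors.
The same argument for the inverses gives the second ones. In each plane an
adjacent map, of norm $e^{\chi k+o(k)}$, expands one of the two vectors by
$e^{\chi k+o(k)}$ and contracts the other. This bounds the angle.
\end{proof}

\begin{theorem} \label{thm:saddle}
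Let $\theta$ be algebraic and $\ve>0$. Then all but $O(e^{\ve N})$ points of
$\Per_N(f)$ have a conjugate over $K$ which is a saddle point of $f^N$.
\end{theorem}

\begin{proof}
\emph{Step 1: good points.}
Given a sequence $\delta_k\to0$, call a point $z\in\Omega$ \emph{$k$-good}
if $\|\nabla F\|\ge1/k$ at $z$ and at $f^{\pm k}z$, and if the numbers
\[
\log\|Df^k(z)\|,\qquad\log\|Df^k(f^{-k}z)\|,\qquad
\tfrac12\log\|Df^{2k}(f^{-k}z)\|
\]
are within $\delta_kk$ of $\chi k$. As in (\ref{eqn:B}), these conditions
can be expressed, up to errors $O(\log k)$, in terms of $\nabla F$ and three
matrices of brackets. Multiply $\Xi_k$ by smooth cut-offs of these
quantities. By (\ref{eqn:lyap}), if $\delta_k$ decreases slowly enough, we
obtain test functions $0\le\varphi_k\le1$ with $\|\varphi_k\|\le e^{Ck}$ and
$\mu(\varphi_k)\to1$, which vanish on $\Omega$ outside the $k$-good points.
Proposition \ref{prop:equi}(1) then gives curves $\Gamma_k$ over $K$, of
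degree at most $e^{Ck}$, with the following property. For periodic
$p\notin\Gamma_k$, the proportion of $k$-good conjugates of $p$ is $1-o(1)$,
uniformly in $p$.

\medskip\noindent
\emph{Step 2: subdivision of a cycle.}
We may assume that $\rho=\ve/(4\log\lambda)$ is less than $1/4$. We shall
fix a large integer $H$ depending on $\rho$, then a large integer $I$
depending on $\rho$ and $H$, and let $N\to\infty$. The constants $C$ and
$O(1)$ below do not depend on $\rho$, $H$ or $I$, once $N$ is large.
For $p\in\Per_N(f)$ and $i\in\Z$ put
\[
k=\lfloor N/I\rfloor,\qquad j_i=\lfloor iN/I\rfloor,\qquad p_i=f^{j_i}p .
\]
Call the index $i$ \emph{special} if $p_i\in\Gamma_k$. Conjugate points have
the same special indices.

By Lemma \ref{lem:return} there is an integer $c\le C$ such that at most
$CI^2e^{Ck}\lambda^{2\rho N}$ points $p$ have two special indices $i,i'$
with $c\le i'-i\le\rho I$. For large $I$ this is $O(e^{\ve N})$, and we
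discard these points. For the others, the special indices fall into
clusters of diameter less than $c$, at mutual distance more than $\rho I$.
Choose a \emph{center} in each cluster, periodically modulo $I$. If no index
is special, take the multiples of $I$ as centers. There are at most
$1/\rho$ centers modulo $I$. For consecutive centers $i<i'$ we call
$[i-c,i+c]$ a \emph{core} and $[i+c,i'-c]$ a \emph{run}. A run contains no
special index.

Let $\tau$ be a random element of $\Gal(\overline\Q/K)$. Let $\mathcal G$ be
the event that $\tau p_i$ is $k$-good for every non-special $i$.
Then $\Pr(\mathcal G)=1-o(1)$. On $\mathcal G$, Lemma \ref{lem:aval} applies
along each run to the maps $A_i=Df^{j_{i+1}-j_i}(\tau p_i)$.
Indeed, changing the number of iterates by a bounded amount changes all
norms, including $\|\nabla F\|$, by bounded factors. Also $|\det A_i|$ is a
ratio of two values of $\|\nabla F\|$, since $f$ preserves $\omega$.

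In the resulting bases, the product of the $A_i$ over the core with center
$i$ has entries at most $e^{Ck}$. Write the modulus of its upper left entry
as $e^{-2\chi\dep k}$, where $\dep=\dep_i(\tau)\in[-C,\infty]$.
Multiply this matrix on each side by the $\ell-c$ adjacent diagonal
matrices. The upper left entry acquires the factor
$e^{2\chi(\ell-c)k+o(k)}$, and the other entries remain at most $e^{Ck}$.
So (\ref{eqn:B}) gives, on $\mathcal G$,
\begin{equation} \label{eqn:depth}
k^{-1}u_{\ell k}(\tau p_i)=2\chi\max(\ell-\dep,0)+O(1)
\qquad(c\le\ell\le\rho I-c).
\end{equation}

\medskip\noindent
\emph{Step 3: the depth $\dep$ is usually bounded.}
Put $\ell^*=H(4H)^H$ and take $I\ge4\ell^*/\rho$. We claim that, after
discarding $O(e^{\ve N})$ further points $p$, every center satisfies
\begin{equation} \label{eqn:claim}
\Pr(\mathcal G,\ \dep\ge\ell^*)\le C/H+o(1).
\end{equation}
If no index is special, Lemma \ref{lem:aval} applies across the core. The
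left side of (\ref{eqn:depth}) is then $2\chi\ell+o(1)$, so $\dep=O(1)$ and
the claim is clear. Assume therefore that $p_i\in\Gamma_k$.

Fix a smooth function $0\le\xi\le1$, equal to $1$ on $(-\infty,\chi/2]$ and
to $0$ on $[\chi,\infty)$. For $\ell=4H,(4H)^2,\dots,(4H)^H$ put
\[
\eta_\ell=\Xi_{\ell k}\cdot\xi\bigl(u_{\ell k}/(\ell k)\bigr).
\]
Then $\|\eta_\ell\|$ and $\deg\Gamma_k$ are at most $e^{C\ell k}$. For large
$H$, (\ref{eqn:depth}) shows that on $\mathcal G$ the value
$\eta_\ell(\tau p_i)$ is $1$ if $\dep\ge\ell$ and $0$ if $\dep\le\ell/4$.
Apply Proposition \ref{prop:curve} to $\Gamma_k$ and $\eta_\ell$, with
$a=C\ell k$ and $b=H\ell k$. Discard $p$ if some $p_i$ is exceptional for
some $\ell$. This removes at most $IHe^{C\ell^*k}$ points, which is
$O(e^{\ve N})$ for large $I$. For the remaining points,
\begin{equation} \label{eqn:herman}
\E\bigl[\eta_\ell(\tau p_i)\,
\bigl(k^{-1}u_{H\ell k}(\tau p_i)-2H\ell\log\lambda\bigr)\bigr]\ge-C\ell .
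\end{equation}

The $H$ intervals $(\ell/4,H\ell)$ are disjoint. Choose $\ell$ with
$\Pr(\mathcal G,\ \ell/4<\dep<H\ell)\le1/H$. By (\ref{eqn:depth}), this
event contributes at most $C\ell$ to (\ref{eqn:herman}). The event
$\dep\le\ell/4$ contributes nothing, and the complement of $\mathcal G$
contributes $o(1)$. On the event $\dep\ge H\ell$ the integrand is
$O(1)-2H\ell\log\lambda$. Hence
\[
2H\ell\log\lambda\cdot\Pr(\mathcal G,\ \dep\ge H\ell)\le C\ell+o(1),
\]
which proves (\ref{eqn:claim}).

\medskip\noindent
\emph{Step 4: the trace.}
Choose $H>2C/\rho$, with $C$ as in (\ref{eqn:claim}). For large $N$ there is
$\tau\in\mathcal G$ such that $\dep_i(\tau)<\ell^*$ at every center.
The map $Df^N(\tau p)$ is conjugate to a product in which the matrices of
the cores alternate with the diagonal matrices of the runs. Expand its
trace as a sum over the choices of one diagonal entry in each run.

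Every run has length at least $\rho I-2c$. The term in which all the large
entries are chosen therefore has modulus at least
$e^{\chi(\rho I-2c-2\ell^*)k-o(k)}$, which tends to infinity.
Each run in which the small entry is chosen affects at most two cores.
Relative to the leading term it costs a factor at most
\[
\exp\bigl((-2\chi(\rho I-2c)+4\chi\ell^*+C)k\bigr),
\]
which tends to zero when $H$ is large. The number of terms is at most
$2^{1/\rho}$, so the trace tends to infinity. As the determinant is $1$, the
point $\tau p$ is a saddle.
\end{proof}

\section{Counting the Periodic Solutions} \label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s_N(\theta)$ be the number of simple points in $\Per_N(f)$ on
$S(\theta)$. They correspond to distinct simple points of
$\Per_N(\gamma;\kappa)$. In view of (\ref{eqn:lef}), it suffices to prove
that for every $\theta\in\C^4$ and every $\ve>0$,
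\begin{equation} \label{eqn:goal}
s_N(\theta)\ge\lambda^N-O(e^{\ve N}).
\end{equation}

Suppose first that $\theta$ is algebraic. The exceptional set of
$\M(\kappa)\to S(\theta)$ is a finite union of projective lines, permuted by
$\gamma_*$. An isolated fixed point of $\gamma_*^N$ on this set is either a
point where two lines meet, or a fixed point of a nontrivial power of the
first return map of a line. That return map is a M\"obius transformation,
and its nontrivial powers have the same fixed points as itself. So these
points lie in a finite set independent of $N$. By Lemma \ref{lem:SS} they
contribute $O(1)$ to (\ref{eqn:lef}), and hence
\[
\sum_{p\in\Per_N(f)}m_N(p)=\lambda^N+O(1).
\]
A point with a saddle conjugate is simple. By Theorem \ref{thm:saddle} only
$O(e^{\ve N/2})$ points of $\Per_N(f)$ are not simple, and by Theorem
\ref{thm:mult} each has multiplicity $O(e^{\ve N/2})$. This proves
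(\ref{eqn:goal}) for algebraic $\theta$.

Now let $\theta$ be arbitrary. Let $V\subset\C^4$ be the smallest subvariety
over $\overline\Q$ containing $\theta$, and fix an algebraic point
$\theta^0\in V$. For a given $N$, the implicit function theorem shows that
$s_N(\theta')\ge s_N(\theta^0)$ for all $\theta'$ near $\theta^0$.
Every neighborhood of $\theta^0$ in $V$ contains a point $\theta'$ lying on
no proper subvariety of $V$ over $\overline\Q$. Such a point is the image of
$\theta$ under a field automorphism of $\C$, and so
$s_N(\theta')=s_N(\theta)$. Thus $s_N(\theta)\ge s_N(\theta^0)$ for all $N$,
and (\ref{eqn:goal}) follows from the algebraic case.
\end{proof}

In particular, along a Pochhammer loop every sixth Painlev\'e equation has
$(9+4\sqrt5)^N+O(e^{\ve N})$ distinct isolated periodic solutions of period
$N$. Whether a single equation can have infinitely many isolated periodic
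solutions that are multiple for some period is left open.

\end{document}
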